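# Girard couples over arbitrary von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egger and Kruml showed that the quantale of ultraweakly closed subspaces of $\prod_i B(H_i)$ forms a strong Girard couple with the lattice of closed subspaces of the predual. They asked whether this, and its extension to the Schatten classes, generalizes to all W\*-algebras. We settle the question by classifying all Girard couples over the spectrum of an arbitrary von Neumann algebra $M$. They correspond to the closed subspaces of the space $L^{1/2}$ over the centre of the type I part of $M$, and a strong one exists if and only if $M$ is of type I. We also construct the $L^p$ version for every $M$, prove a converse to the Egger–Kruml factorization theorem, and describe normal homomorphisms in terms of spectra.

## 1. Introduction

### Definitions

A *quantale* is a complete lattice with an associative multiplication that preserves joins in each variable. Module actions and homomorphisms are always assumed to preserve joins. We write $0,\top$ for the bottom and top elements. An element $r$ is *right-sided* if $r\top\le r$.

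Following [EK], a *couple* over a quantale $Q$ consists of a quantale $C$ that is also a $Q$-bimodule, and a bimodule homomorphism $\phi:C\to Q$, the *coupling*, such that
$$\phi(c_1)c_2=c_1\phi(c_2)=c_1c_2 .$$
It is *strong* if $\phi(\top)=\top$. It is *Girard* if it is equipped with a *cyclic dualizing element* $d\in C$. This means that $qc\le d\iff cq\le d$ for $q\in Q$, $c\in C$, and that this relation, written $q\perp c$, induces an anti-isomorphism $(\cdot)^\perp$ between $Q$ and $C$.

In a Girard couple, $Q$ is unital and $C$ is a unital bimodule [EK]. An *isomorphism* of Girard couples over $Q$ is a bimodule isomorphism respecting $d$ and $\phi$. A *Girard quantale* is a quantale $G$ for which $\mathrm{id}:G\to G$ is a Girard couple.

The *spectrum* $Q(M)=\operatorname{Max}_{\sigma w}M$ of a von Neumann algebra $M$ is the quantale of its ultraweakly closed subspaces. The product $UU'$ is the closed span of the elements $uu'$, and the involution is $U\mapsto U^*$.

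### Previous results

Egger and Kruml [EK] proved the following.

1. For $M=\prod_iB(H_i)$, ultraweak closure defines a strong Girard couple from the closed subspaces of the trace class $M_*$ to $Q(M)$.
2. Every strong Girard couple $C\to Q$ factors through a Girard quantale with the same one-sided elements as $Q$. This is how they realize every complete lattice as the right-sided part of a Girard quantale.
3. For $B(H)$, the lattices of closed subspaces of the Schatten classes form a monoidal functor on $[0,1]$, and they assemble into a Girard quantale.

They asked whether 1 and 3 generalize to all W\*-algebras, and whether normal morphisms can be described in these terms. Every unital quantale has a Girard couple with $\phi=0$ [EK], so the content of the first question lies in the coupling.

Kruml [K] attached a Girard couple to every W\*-algebra. Its members are a tensor product and an endomorphism quantale of lattices of one-sided ideals, rather than the spectra. De Lacroix and Santocanale [LS] constructed unitless Girard quantales from trace-class operators. I know of no earlier result deciding the question beyond the algebras $\prod_iB(H_i)$.

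### New results

Throughout, $M$ is a nonzero von Neumann algebra, with no separability assumption. Let $M_I=z_IM$ be its type I summand, and let $Z=L^\infty(\Omega,\mu)$ be the centre of $M_I$.

We write $L_a=L^{1/a}(M)$ for Haagerup's spaces. Thus $L_0=M$, $L_1=M_*$, and $L_2$ is the quasi-Banach space $L^{1/2}(M)$. For $0\le a\le1$, let $S_a$ be the lattice of closed subspaces of $L_a$, with the ultraweak topology when $a=0$. In particular $S_0=Q(M)$. The annihilator in $L_{1-a}$ of a set $P\subseteq L_a$ is denoted by $P^\circ$.

In Section 4 we construct a centre-valued trace $T:L_t\to L^{1/t}(\Omega,\mu)$ for $t\ge1$.

**Theorem A (classification).** The isomorphism classes of Girard couples over $Q(M)$ correspond bijectively to the closed subspaces $V$ of $L^{1/2}(\Omega,\mu)$. The couple belonging to $V$ is
$$\phi_V:S_1\to Q(M),\qquad \phi_V(X)=\{y\in L_1: T(xy)\in V\text{ for all }x\in X\}^\circ ,$$
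with $d=\{\omega\in M_*:\omega(1)=0\}$. It is strong if and only if $M$ is of type I and $V$ contains no subspace $zL^{1/2}(\Omega,\mu)$ with $z\in Z$ a nonzero projection.

Thus $B(H)$ has exactly two couplings, namely zero and that of [EK]. An algebra with no type I summand has only the zero coupling.

**Theorem B (exact range of the Egger–Kruml theorem).** The following are equivalent.

1. $M$ is of type I.
2. There is a strong Girard couple over $Q(M)$.
3. There is a surjective homomorphism from a Girard quantale onto $Q(M)$ that is bijective on right-sided elements.

Moreover, a strong Girard couple whose coupling sends atoms to atoms exists if and only if $M\cong\prod_iB(H_i)$.

For the $L^p$ version, put $a\oplus b=\min(1,a+b)$. A *scale* for $M$ consists of join-preserving maps $\phi_{ab}:S_a\to S_b$ for $1\ge a\ge b\ge0$, and products $m_{ab}:S_a\times S_b\to S_{a\oplus b}$ preserving joins in each variable, such that:

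- $\phi_{aa}=\mathrm{id}$ and $\phi_{bc}\phi_{ab}=\phi_{ac}$;
- the products are associative, and $m_{ab}$ is the ordinary product of closed subspaces when $a+b\le1$;
- $\phi_{a\oplus b,\,a'\oplus b'}\circ m_{ab}=m_{a'b'}\circ(\phi_{aa'}\times\phi_{bb'})$ for $a\ge a'$, $b\ge b'$.

After the substitution $i=1-a$, this is a monoidal functor on the Łukasiewicz interval, as in [EK].

**Theorem C (the $L^p$ scale).** Every $M$ has a scale in which each $\phi_{ab}$, $a>b$, is the largest $Q(M)$-bimodule homomorphism $S_a\to S_b$. It satisfies $\phi_{ab}(L_a)=z_IL_b$. So all its maps are strong if $M$ is of type I. If $M$ is not of type I, no map $\phi_{ab}$ with $a>b$ in any scale is strong.

This scale assembles into a Girard quantale $G(M)$ with a surjective homomorphism onto $Q(M)$. The homomorphism is bijective on right-sided elements exactly when $M$ is of type I.

**Theorem D (normal morphisms).** Let $F:Q(M_1)\to Q(M_2)$ be a unital involutive quantale homomorphism with $\dim F(M_1)\ge3$. Then there is a unique normal unital \*-homomorphism $f:M_1\to M_2$, linear or conjugate-linear, such that $F(U)=\overline{f(U)}$ for all $U$. Conversely, every such $f$ induces a unital involutive homomorphism of spectra. The number 3 cannot be replaced by 2.

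The proof of Theorem A has two parts. We show that a bimodule homomorphism $S_a\to S_b$, $a>b$, amounts to a closed subspace of $L_{1+a-b}$ containing the commutators with $M$. We also compute the closed span of these commutators. Since $L_{1+a-b}$ is in general not locally convex, this cannot be done by listing its continuous scalar traces.

## 2. Two facts about quantales

Call a unital $Q$-bimodule $C$ with a cyclic dualizing element a *dual* of the unital quantale $Q$. A dual always exists, namely $Q^{\mathrm{op}}$ [EK]. Cyclicity gives
$$q\perp q'c\iff qq'\perp c,\qquad q\perp cq'\iff q'q\perp c. \tag{1}$$

**Lemma 2.1.** Between two duals $(C,d)$ and $(C',d')$ of $Q$ there is exactly one bimodule isomorphism taking $d$ to $d'$.

*Proof.* Such a map $\theta$ must satisfy $q\perp c\iff q\perp\theta(c)$. This condition defines a unique lattice isomorphism. It preserves the actions by (1). It takes $d$ to $d'$ because each of these is the $\perp$-image of the unit of $Q$. ∎

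Suppose that $C$ is a dual and $\phi:C\to Q$ is a bimodule homomorphism with
$$\phi(c_1)c_2=c_1\phi(c_2). \tag{2}$$
Then $c_1c_2:=\phi(c_1)c_2$ is associative, since both bracketings of $c_1c_2c_3$ equal $\phi(c_1)\phi(c_2)c_3$. Hence, once a dual is fixed, *isomorphism classes of Girard couples over $Q$ correspond bijectively to bimodule homomorphisms satisfying (2).*

Call a homomorphism $\alpha$ *dense* if $\alpha(g)=0$ implies $g=0$.

**Proposition 2.2.** Let $Q$ be a unital quantale.

(a) A surjective homomorphism $\alpha:G\to Q$ from a Girard quantale is dense if and only if it is bijective on right-sided elements.

(b) Such a dense surjection exists if and only if there is a strong Girard couple over $Q$.

*Proof.* (a) The map $\alpha$ preserves right-sided elements. If $\alpha(g)$ is right-sided, it equals $\alpha(g\top)$, so $\alpha$ is onto on right-sided elements. If it is injective on them and $\alpha(g)=0$, then $g\le g\top=0$.

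Conversely, let $\alpha$ be dense, and let $r,r'$ be right-sided with $\alpha(r)\le\alpha(r')$. Put $l=r'^\perp$. Then $lr'\top\le lr'\le d$, so $lr'\le\top^\perp=0$. Hence $\alpha(lr)=0$, so $lr=0$, and $r\le l^\perp=r'$. This gives injectivity.

(b) Given a strong Girard couple, the factorization theorem of [EK] makes $G=\{(q,c):\phi(c)\le q\}$ a Girard quantale, for which the first projection is a homomorphism. The projection is clearly surjective. It is dense because $\phi(c)=0$ implies $c\le c\top_Q=c\phi(\top_C)=\phi(c)\top_C=0$.

Conversely, let $\alpha:G\to Q$ be a dense surjection and $C$ a dual of $Q$. For $c\in C$, the set $\{g:\alpha(g)\perp c\}$ is a principal down-set. So there is a unique $\iota(c)\in G$ with
$$g\perp\iota(c)\iff\alpha(g)\perp c .$$
The map $\iota$ preserves joins, and it is injective because $\alpha$ is onto. By (1),
$$\iota(\alpha(g)c)=g\iota(c),\qquad \iota(c\alpha(g))=\iota(c)g .$$
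Hence $\phi=\alpha\iota$ is a $Q$-bimodule homomorphism. The map $\iota$ sends both sides of (2) to $\iota(c_1)\iota(c_2)$, so (2) holds. Finally, $g\perp\iota(\top)$ if and only if $\alpha(g)=0$, that is, $g=0$. So $\iota(\top)=\top$, and $\phi$ is strong. ∎

## 3. Haagerup's spaces

We use the following standard facts; see [Te], [FK], [JS, §1] and [JX, §1]. For comparison of projections and modular theory, see [Ta].

**(H1)** The spaces $L_a$, $a\ge0$, are self-adjoint subspaces of one \*-algebra of measurable operators. We have $L_aL_b\subseteq L_{a+b}$, $\|xy\|\le\|x\|\|y\|$ and $\|x^*\|=\|x\|$. For $a>0$, the function $\|\cdot\|^{\min(1,1/a)}$ is subadditive and $L_a$ is complete. Its positive cone is closed and equals $\{h^a:h\in L_1^+\}$. Each $x\in L_a$ has a polar decomposition $x=uh^a$ with $u\in M$.

**(H2)** There is a functional $\operatorname{tr}$ on $L_1$ such that, for $0\le a\le1$, the pairing $\operatorname{tr}(xy)=\operatorname{tr}(yx)$ identifies $L_{1-a}$ with the continuous dual of $L_a$. Here $L_0$ carries the ultraweak topology.

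**(H3)** If $x\in L_a$, $k\in L_a^+$ and $x^*x\le k^2$, then $x=uk$ for a contraction $u\in M$ with $u=u\,s(k)$. Here $s(k)$ is the support projection.

**(H4)** For a projection $e$ we have $eL_a(M)e=L_a(eMe)$. If projections $e_i$ increase to $1$ and $a>0$, then $\|e_ix-x\|\to0$ for every $x\in L_a$.

**(H5)** If $M$ has a faithful normal semifinite trace $\tau$, the spaces $L_a$ may be identified with the tracial spaces $L^{1/a}(M,\tau)$. The identifications preserve norms and products, and $\operatorname{tr}$ becomes $\tau$.

**(H6)** Let $h\in L_1^+$ have support $1$. Let $\sigma$ be the modular group of $\omega=\operatorname{tr}(h\,\cdot)$, and let $\mathcal A$ be the ultraweakly dense \*-algebra of its entire elements. Then $h^au=\sigma_{-ia}(u)h^a$ for $u\in\mathcal A$. The Hilbert space $L_{1/2}$ is the GNS space of $\omega$, with cyclic vector $h^{1/2}$. The modular operator satisfies $\Delta^{1/2}(uh^{1/2})=h^{1/2}u$ for $u\in M$. For $r>0$, the space $\mathcal Ah^{1/2}$ is a core for $\Delta^r$, and on it $\Delta^r(uh^{1/2})=\sigma_{-ir}(u)h^{1/2}$.

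By (H2) and the bipolar theorem, $X\mapsto X^\circ$ is an anti-isomorphism $S_a\to S_{1-a}$. For $a+b\le1$, multiplication $L_a\times L_b\to L_{a+b}$ is separately weakly continuous. So closed spans of products define associative maps $S_a\times S_b\to S_{a+b}$ that preserve joins in each variable.

In particular, each $S_a$ is a $Q(M)$-bimodule, and **$(S_1,\ker\operatorname{tr})$ is a dual of $Q(M)$.**

## 4. Commutators in $L^p(M)$ for $p<1$

Let $K_t$ be the closed span in $L_t$ of $\{ux-xu:u\in M,\ x\in L_t\}$. We write $\equiv$ for congruence modulo $K_t$.

### The trace $T$

Fix an abelian projection $e\in M_I$ with central support $z_I$, and a faithful normal semifinite trace $\tau$ on $M_I$. Since $eM_Ie=Ze\cong Z$, we may take the measure $\mu$ to be given by $\mu(z)=\tau(ze)$.

If $q\in M_I$ is a projection with central support $c(q)$, then $c(q)e\precsim q$. Therefore
$$\tau(q)\ge\mu(c(q)). \tag{3}$$

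On $M_I$ we use the tracial picture (H5), in which one operator can belong to several spaces $L_a(M_I)$.

For $x\in L_1(M_I)$, let $T(x)\in L^1(\Omega,\mu)$ be the density of the normal functional $z\mapsto\tau(zx)$ on $Z$. Then $T(zx)=zT(x)$ for $z\in Z$. More generally, suppose that $z_nx\in L_1(M_I)$ for some central projections $z_n\uparrow z_I$. Then the equations $z_nT(x)=T(z_nx)$ define a measurable function $T(x)$, independent of the choice of $(z_n)$. The extended map is $Z$-linear and is faithful on positive elements.

**Lemma 4.1.**

(a) For $x\in L_a(M_I)$ there are central projections $z_n\uparrow z_I$ such that $z_nx\in L_b(M_I)$ for all $0\le b\le a$.

(b) For $t\ge1$, $T$ is a contraction $L_t(M_I)\to L^{1/t}(\Omega,\mu)$. The isometry $j(g)=ge$ is a right inverse.

(c) $T(xy)=T(yx)$ if $x\in L_a(M_I)$, $y\in L_b(M_I)$ and $a+b\ge1$.

*Proof.* (a) We may assume $a>0$. Put $p=1/a$, $f=T(|x|^p)$, and $z_\lambda=1_{\{f\le\lambda\}}$ for $\lambda>0$. For $\lambda'>\lambda$, let $q=z_\lambda1_{(\lambda',\infty)}(|x|^p)$ and $c=c(q)\le z_\lambda$. By (3),
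$$\lambda'\mu(c)\le\lambda'\tau(q)\le\tau(c|x|^p)=\int cf\,d\mu\le\lambda\mu(c).$$
The integral is finite, so $\mu(c)$ is finite, and hence zero. Thus $q=0$, which proves
$$z_\lambda|x|^p\le\lambda. \tag{4}$$
So $z_\lambda x$ is bounded and lies in $L^p$. It therefore lies in $L^{p'}$ for all $p'\ge p$. Also $z_\lambda\uparrow z_I$ as $\lambda\to\infty$.

(b) By (a), $T$ is defined on $L_t(M_I)$. Keep the notation above, with $a=t$. For each central projection $z\le z_\lambda$, (4) gives
$$\Big|\int zT(x)\,d\mu\Big|\le\tau(z|x|)\le\lambda^{t-1}\tau(z|x|^p)\le\lambda^t\mu(z).$$
Hence $|T(x)|\le\lambda^t$ on $\{f\le\lambda\}$. Letting $\lambda$ run over the positive rationals gives $|T(x)|^p\le f$. Integration gives $\|T(x)\|\le\|x\|$. The assertion about $j$ follows from the definition of $\mu$.

(c) Choose $a'\in[0,a]$ and $b'\in[0,b]$ with $a'+b'=1$. By (a), there are central projections $z_n\uparrow z_I$ with $z_nx\in L_{a'}$ and $z_ny\in L_{b'}$. Then $\tau(zxy)=\tau(zyx)$ for every central projection $z\le z_n$. ∎

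For $x\in L_t(M)$, $t\ge1$, we put $T(x)=T(z_Ix)$.

**Proposition 4.2.** For $t>1$ we have $K_t=\ker(T|_{L_t})$. Consequently, $V\mapsto T^{-1}(V)$ is a bijection from the closed subspaces of $L^{1/t}(\Omega,\mu)$ onto the closed subspaces of $L_t$ containing $K_t$.

For much finer results on commutator spaces over type II factors, see [DK]. The type III argument below is related to Takesaki's theorem that an inner modular group forces semifiniteness.

*Proof.* The second assertion follows from the first and Lemma 4.1(b), the inverse map being $W\mapsto j^{-1}(W)$. For the first, we may treat the three types separately.

*Type I.* Lemma 4.1 gives $K_t\subseteq\ker T$. Write $1=\sum_ie_i$, where $e_i=v_iv_i^*$ and $v_i^*v_i\le e$. For $x\in L_t$,
$$e_ix\equiv v_i^*xv_i\in eL_te=\operatorname{ran}j .$$
By (H4), $K_t+\operatorname{ran}j$ is dense in $L_t$. The continuous map $\mathrm{id}-jT$ sends this subspace into $K_t$, so it sends all of $L_t$ into $K_t$. Thus $\ker T\subseteq K_t$.

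*Type II.* We must show that $K_t=L_t$. Use (H5) with a faithful normal semifinite trace $\tau'$. A projection $q$ of finite trace is a sum of $n$ equivalent projections $q_1,\dots,q_n$. Hence $q\equiv nq_1$, while
$$\|nq_1\|=n^{1-t}\tau'(q)^t\longrightarrow0 .$$
So $q\in K_t$. Such projections span a dense subspace.

*Type III.* Again we must show that $K_t=L_t$. Let $0\ne x=vh^t\in L_t$. Since $x=x\,s(h)\equiv s(h)x$, we may pass to the type III algebra $s(h)Ms(h)$ and assume that $s(h)=1$.

Put $s=t-1>0$ and
$$D=\{g\in L_1:gh^s\in K_t\}.$$
This is a closed subspace of the Banach space $L_1$. Since $x=(vh)h^s$, it suffices to prove $D=L_1$. Let $y\in D^\circ\subseteq M$. We show that $y=0$, using the notation of (H6).

For $u\in\mathcal A$ and $g\in L_1$,
$$(ug-g\sigma_{-is}(u))h^s=ugh^s-gh^su\in K_t .$$
So $y$ annihilates $ug-g\sigma_{-is}(u)$ for all $g$. This means that
$$yu=\sigma_{-is}(u)\,y\qquad(u\in\mathcal A). \tag{5}$$
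By (5), (H6) and (H2),
$$\omega(yu)=\operatorname{tr}(h\sigma_{-is}(u)y)=\operatorname{tr}(\sigma_{-it}(u)hy)=\omega(y\sigma_{-it}(u)).$$
Thus the entire function $\zeta\mapsto\omega(y\sigma_\zeta(u))$ has period $it$. It is bounded on horizontal strips, so it is constant. Hence $\omega(\sigma_r(y)u)=\omega(yu)$ for all real $r$ and all $u\in\mathcal A$. Therefore $y$ is $\sigma$-invariant.

Taking adjoints in (5) shows that $y^*$ also satisfies (5). So $k=y^*y$ is positive and $\sigma$-invariant, hence commutes with $h$, and
$$ku=\sigma_{-2is}(u)\,k\qquad(u\in\mathcal A).$$
Let $\ell_k$ and $\rho_k$ be left and right multiplication by $k$ on $L_{1/2}$. These bounded positive operators commute with each other and with the spectral projections of $\Delta$. The last identity says that
$$\ell_k=\rho_k\Delta^{2s}$$
on $\mathcal Ah^{1/2}$, and therefore on the domain of $\Delta^{2s}$.

On the range of $1_{[1/n,n]}(\Delta)$, this is an identity between commuting bounded positive operators. We may therefore raise it to the power $1/(4s)$. With $m=k^{1/(4s)}$, we obtain $\ell_m=\rho_m\Delta^{1/2}$ on these ranges, and so on the domain of $\Delta^{1/2}$. Applying this to $uh^{1/2}$ gives
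$$m\,u\,h^{1/2}=h^{1/2}\,u\,m\qquad(u\in M). \tag{6}$$

Suppose $y\neq0$. Choose $\varepsilon>0$ with $q=1_{[\varepsilon,\infty)}(m)\ne0$, and let $m'$ be the inverse of $mq$ in $qMq$. Then $\eta=m'h^{1/2}=h^{1/2}m'$ is a positive element of $L_{1/2}$ with support $q$. Multiplying (6) on both sides by $m'$ gives $u\eta=\eta u$ for all $u\in qMq$.

So $u\mapsto\operatorname{tr}(\eta u\eta)$ is a faithful finite normal trace on $qMq$. This is impossible in type III. Hence $y=0$. ∎

## 5. Classification of the couplings

The next lemma is an analogue, for closed subspaces, of Pavlov's theorem that $L_a\otimes_ML_b\cong L_{a+b}$. Its proof uses the principle, found in [JS] and [P], that countably many elements of $L_a$ have a common factor.

**Lemma 5.1.** Let $a,b>0$, and let $\sim$ be a relation between $L_a$ and $L_b$. Suppose that all the sets $\{x:x\sim y\}$ are closed subspaces, and that
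$$xu\sim y\iff x\sim uy\qquad(u\in M).$$
Then there is a unique closed subspace $W\subseteq L_{a+b}$ such that $x\sim y\iff xy\in W$.

*Proof.* Put $t=a+b$. Every element $uh^t$ of $L_t$ is a product $(uh^a)h^b$, which gives uniqueness.

Suppose that $xy=x'y'$. Put $k=(xx^*+x'x'^*)^{1/2}$ and $l=(y^*y+y'^*y')^{1/2}$. By (H3),
$$x=ku,\quad x'=ku',\quad y=vl,\quad y'=v'l,$$
with $u,u'\in s(k)M$ and $v,v'\in Ms(l)$. From $k(uv-u'v')l=0$ we get $uv=u'v'$. Therefore
$$x\sim y\iff k\sim uvl\iff x'\sim y'.$$
So the set $W=\{xy:x\sim y\}$ satisfies the required equivalence. It contains $0$.

Let $w_1,w_2\in W$. Write $w_1^*w_1+w_2^*w_2=h^{2t}$ and $w_i=u_ih^t$. Then $u_ih^a\sim h^b$. Taking linear combinations in the first variable shows that $W$ is a subspace.

Finally, let $w\in\overline W$, and choose $w_n\in W$ with $\|w_n-w\|\le4^{-n}$. The series
$$w^*w+\sum_n4^n(w_n-w)^*(w_n-w)$$
converges in $L_{2t}$ to some $h^{2t}$, which dominates each term. By (H3), $w=uh^t$ and $w_n-w=2^{-n}u_nh^t$ for contractions $u,u_n$. Hence $(u+2^{-n}u_n)h^a\sim h^b$. Letting $n\to\infty$ gives $uh^a\sim h^b$, so $w\in W$. ∎

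**Theorem 5.2.** Let $0\le b<a\le1$ and $t=1+a-b$. The formula
$$\phi_V(X)=\{y\in L_{1-b}:T(Xy)\subseteq V\}^\circ$$
defines an order-reversing bijection from the closed subspaces $V\subseteq L^{1/t}(\Omega,\mu)$ onto the $Q(M)$-bimodule homomorphisms $S_a\to S_b$.

*Proof.* Let $\phi$ be a bimodule homomorphism. For $x\in L_a$ and $y\in L_{1-b}$, put
$$x\sim y\iff y\in\phi(\mathbb Cx)^\circ .$$
The set $\{x:x\sim y\}$ is the value of the right adjoint of $\phi$ at $\{y\}^\circ$, so it is a closed subspace. Since $\phi$ preserves both actions,
$$xu\sim y\iff x\sim uy,\qquad ux\sim y\iff x\sim yu\qquad(u\in M).$$
By Lemma 5.1, there is a closed subspace $W\subseteq L_t$ with $x\sim y\iff xy\in W$. The second equivalence shows that
$$uw\in W\iff wu\in W\qquad(u\in M,\ w\in L_t).$$

Let $q\in M$ be a projection, let $w\in L_t$, and put $w'=qw(1-q)$. Since $w'q=0\in W$, we have $w'=qw'\in W$. Likewise $(1-q)wq\in W$. Subtracting gives $qw-wq\in W$. The projections span a norm-dense subspace of $M$, so $K_t\subseteq W$.

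By Proposition 4.2, $W=T^{-1}(V)$ for a closed subspace $V$. Every $X\in S_a$ is the join of its lines, so
$$\phi(X)^\circ=\bigcap_{x\in X}\phi(\mathbb Cx)^\circ=\{y:Xy\subseteq W\}.$$
Thus $\phi=\phi_V$.

Conversely, let $V$ be given and put $W=T^{-1}(V)$. Both $a$ and $1-b$ are positive, so the relation $xy\in W$ has closed subspaces as its sections in both variables. Hence
$$\phi_V(X)\subseteq Y\iff X\subseteq\{x:xY^\circ\subseteq W\}.$$
So $\phi_V$ has a right adjoint and preserves joins.

Let $U\in Q(M)$. With $x$ and $u$ ranging over $X$ and $U$,
$$\phi_V(XU)^\circ=\{y:xuy\in W\ \ \forall x,u\}=(\phi_V(X)U)^\circ .$$
Since $K_t\subseteq W$, we also have
$$\phi_V(UX)^\circ=\{y:uxy\in W\ \ \forall x,u\}=\{y:xyu\in W\ \ \forall x,u\}=(U\phi_V(X))^\circ .$$
So $\phi_V$ is a bimodule homomorphism. It determines the relation $xy\in W$, hence $W$, hence $V$. The correspondence clearly reverses order. ∎

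**Proof of Theorem A.** By Sections 2 and 3, it suffices to classify the bimodule homomorphisms $S_1\to S_0$ satisfying (2). Theorem 5.2 lists all the bimodule homomorphisms, and we check that each $\phi_V$ satisfies (2).

An element $u\in M$ annihilates $\phi_V(X)Y$ exactly when $T(xyu)\in V$ for all $x\in X$, $y\in Y$. It annihilates $X\phi_V(Y)$ exactly when $T(yux)\in V$ for all such $x,y$. These conditions agree by Lemma 4.1(c).

Next, $\phi_V(L_1)$ is an ultraweakly closed two-sided ideal. So $\phi_V$ fails to be strong exactly when $zL_1\subseteq\phi_V(L_1)^\circ$ for some nonzero central projection $z\in M$. This inclusion says that $T(zL_2)\subseteq V$, that is,
$$zz_IL^{1/2}(\Omega,\mu)\subseteq V .$$
If $M$ is not of type I, it holds with $z=1-z_I$. If $M$ is of type I, we obtain the stated criterion. ∎

**Proof of Theorem B.** Conditions 1 and 2 are equivalent by Theorem A; for existence take $V=0$. Conditions 2 and 3 are equivalent by Proposition 2.2.

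For $\prod_iB(H_i)$, the coupling of [EK] is strong and sends lines to lines. Conversely, suppose that $\phi_V$ has these two properties. Then $M$ is of type I.

Given $g_1,g_2\in L^{1/2}(\Omega,\mu)$, put $g=(|g_1|+|g_2|)^{1/2}\in L^1(\Omega,\mu)$, and write $g_i=gf_i$ with $|f_i|\le g$. The subspace $\phi_V(\mathbb Cge)^\circ$ has codimension at most one. So it contains $\lambda_1f_1e+\lambda_2f_2e$ for some $(\lambda_1,\lambda_2)\ne0$, and then $\lambda_1g_1+\lambda_2g_2\in V$. Thus $V$ has codimension at most one, and it is the kernel of a continuous functional $\psi$.

We now use the classical argument of Day. A function $f\in L^{1/2}(\Omega,\mu)$ supported on the nonatomic part of $\Omega$ is a sum of $n$ pieces, each of quasi-norm $n^{-2}\|f\|$. Hence $|\psi(f)|\le\|\psi\|\|f\|/n$ for all $n$, and $f\in V$. By the criterion for strongness, $Z$ is atomic. So $M$ is a product of type I factors. ∎

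**Examples.** For $M=\prod_iB(H_i)$ with counting measure, the coupling of [EK] corresponds to $V=\{g\in\ell^{1/2}:\sum_ig_i=0\}$. For $M=L^\infty[0,1]$, the strong coupling with $V=0$ sends $X\subseteq L^1[0,1]$ to the ideal of functions vanishing outside the support of $X$.

## 6. The $L^p$ scale

Put $\Theta_1=\operatorname{tr}$ on $L_1$, and $\Theta_t=T$ on $L_t$ for $t>1$. By (H2) and Lemma 4.1(c), each $\Theta_t$ is invariant under cyclic permutations of a product. In this section $P\cdot P'$ denotes the set of products, with no span or closure.

Let $0\le b\le1$ and $w\in L_s$, where $b+s>1$. In the tracial picture of $M_I$, put
$$R_b(w)=\{zw: z\in Z\text{ a projection with }zw\in L_{1-b}(M_I)\},$$
regarded as a subset of $L_{1-b}$. We claim that, for every $c\ge b$ and $x\in L_c$,
$$T(xw)=0\iff\Theta_{c+1-b}(x\cdot R_b(w))=0. \tag{7}$$
Indeed, the admissible projections $z$ form a down-set with supremum $z_I$, by Lemma 4.1(a). The value of $\Theta_{c+1-b}$ at $x(zw)$ is $zT(xw)$ if $c>b$, and $\int zT(xw)\,d\mu$ if $c=b$. This proves (7).

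For $P\subseteq L_c$ and $0\le b\le\min(c,1)$, define
$$\langle P\rangle_b=\{y\in L_{1-b}:\Theta_{c+1-b}(P\cdot y)=0\}^\circ\in S_b .$$
The set in braces is a closed subspace, including the ultraweak case $b=1$. For $c=b$ it is $P^\circ$. For $c>b$ it is $\bigcap_{x\in P}R_{1-b}(x)^\circ$, by (7) and cyclicity.

It follows that $\langle\cdot\rangle_b$ takes unions to joins, and that $\langle P\rangle_c$ is the closed span of $P$ when $c\le1$.

**Lemma 6.1.** Let $P\subseteq L_c$ and $0\le b\le\min(c,1)$.

(a) If $w\in L_s$ and $b+s\ge1$, then
$$\Theta_{b+s}(\langle P\rangle_b\cdot w)=0\iff\Theta_{c+s}(P\cdot w)=0 .$$

(b) If $P'\subseteq L_{c'}$ and $0\le r\le\min(b+c',1)$, then
$$\langle\langle P\rangle_b\cdot P'\rangle_r=\langle P\cdot P'\rangle_r,\qquad \langle P'\cdot\langle P\rangle_b\rangle_r=\langle P'\cdot P\rangle_r .$$

*Proof.* (a) For $b+s=1$, this is the definition together with the bipolar theorem. For $b+s>1$, apply (7), then the case just proved, then (7) again:
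$$T(\langle P\rangle_b\cdot w)=0\iff\operatorname{tr}(\langle P\rangle_b\cdot R_b(w))=0\iff\Theta_{c+1-b}(P\cdot R_b(w))=0\iff T(P\cdot w)=0 .$$

(b) Compare annihilators. For $y\in L_{1-r}$ and $x'\in P'$, apply (a) with $w=x'y$ for the first identity. For the second, use $w=yx'$ and cyclicity. ∎

**Proof of Theorem C.** *The scale.* Define
$$\phi_{ab}(X)=\langle X\rangle_b,\qquad m_{ab}(X,Y)=\langle X\cdot Y\rangle_{a\oplus b}.$$
Lemma 6.1(b) says that inner brackets may be erased; it includes the case $P'=\{1\}$. A join is the closed span of a union, so these maps preserve joins in each variable.

Erasing brackets also gives $\phi_{bc}\phi_{ab}=\phi_{ac}$. Both bracketings of a triple product equal $\langle X\cdot Y\cdot W\rangle_{a\oplus b\oplus c}$. Both sides of the third axiom equal $\langle X\cdot Y\rangle_{a'\oplus b'}$. Finally, $\phi_{aa}=\mathrm{id}$, and $m_{ab}$ is the ordinary product when $a+b\le1$. So we have a scale.

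*Maximality.* For $a>b$, the map $\phi_{ab}$ is the map of Theorem 5.2 with $V=0$. It is therefore the largest bimodule homomorphism.

If $y=uh^s\in L_s$ is a polar decomposition, then $(h^au^*)y=h^{a+s}$. Since $T$ is faithful on positive elements of the type I summand,
$$T(L_a\cdot y)=0\iff z_Iy=0\qquad(y\in L_s;\ a,s>0;\ a+s>1). \tag{8}$$
Thus $\phi_{ab}(L_a)=z_IL_b$.

In any scale, the third axiom with one index equal to $0$ shows that the maps $S_a\to S_b$ are bimodule homomorphisms. For $a>b$ they lie below ours, so none is strong unless $z_I=1$.

*The Girard quantale.* We follow the convolution formula of [EK]. Let $G(M)$ consist of the families $X=(X_a)\in\prod_{a\in[0,1]}S_a$ with $\phi_{ab}(X_a)\subseteq X_b$ for $a\ge b$. Take joins componentwise, and put
$$(XY)_r=\bigvee_{a+b\ge r}\langle X_a\cdot Y_b\rangle_r .$$
By Lemma 6.1(b), $XY$ lies in $G(M)$, and the product preserves joins in each variable. It is associative, since the $r$-components of $(XY)W$ and $X(YW)$ both equal
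$$\bigvee_{a+b+c\ge r}\langle X_a\cdot Y_b\cdot W_c\rangle_r .$$

Define $D\in G(M)$ by $D_1=\ker\operatorname{tr}$ and $D_a=L_a$ for $a<1$. Then $XY\le D$ means that $\Theta_{a+b}(X_a\cdot Y_b)=0$ whenever $a+b\ge1$. By Lemma 6.1(a), this equation is equivalent to $\operatorname{tr}(\phi_{a,1-b}(X_a)\cdot Y_b)=0$. Since $\phi_{a,1-b}(X_a)\subseteq X_{1-b}$, we obtain
$$XY\le D\iff\operatorname{tr}(X_{1-b}\cdot Y_b)=0\ \text{ for all }b. \tag{9}$$
The right side is symmetric in $X$ and $Y$, so $D$ is cyclic.

Put $X^\perp_b=(X_{1-b})^\circ$. For $a\ge b$, two applications of Lemma 6.1(a) give
$$\operatorname{tr}\big(\phi_{ab}(X^\perp_a)\cdot X_{1-b}\big)=0\iff\operatorname{tr}\big(X_a^\perp\cdot\phi_{1-b,1-a}(X_{1-b})\big)=0 .$$
The right side holds because $X\in G(M)$. Hence $X^\perp\in G(M)$. By (9), $XY\le D$ if and only if $Y\le X^\perp$, and clearly $X^{\perp\perp}=X$. So $G(M)$ is a Girard quantale.

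Let $\alpha(X)=X_0$. This map preserves joins. It is onto $Q(M)$, since all other components may be chosen to be zero. It is multiplicative because
$$(XY)_0=\bigvee_{a,b}\phi_{a0}(X_a)\phi_{b0}(Y_b)=X_0Y_0 .$$
If $M$ is of type I and $X_0=0$, then $T(L_1\cdot X_a)=0$ for all $a>0$, so $X=0$ by (8). Thus $\alpha$ is dense, and it is bijective on right-sided elements by Proposition 2.2(a). If $M$ is not of type I, Theorem B excludes this. ∎

For $M=B(H)$, the map $T$ is the usual trace, and $\langle P\rangle_b$ is the closed span of $P$ in $L_b$. So the construction specializes to the Schatten scale of [EK].

## 7. Normal morphisms

Isomorphisms between the norm spectra of C\*-algebras were studied in [KPRR] and [KR]. Here we treat homomorphisms that need not be injective or surjective. We use the fundamental theorem of projective geometry in the form due to Faure and Frölicher [FF]; see also [F].

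> Let $E,E'$ be complex vector spaces. Suppose that each $x\in E$ is assigned a subspace $g(x)\subseteq E'$ of dimension at most one, with $g(0)=0$, and with $g(x)\subseteq g(y)+g(z)$ whenever $x\in\mathbb Cy+\mathbb Cz$. Suppose that the $g(x)$ span a space of dimension at least three. Then $g(x)=\mathbb Cf(x)$ for a map $f:E\to E'$ that is semilinear over some field homomorphism $\kappa:\mathbb C\to\mathbb C$. The semilinear map $f$ is unique up to a nonzero scalar factor.

**Proof of Theorem D.** Put $g(x)=F(\mathbb Cx)$. We first show that $\dim g(x)\le1$.

Let $y$ be invertible. Then $g(y)g(y^{-1})=g(y^{-1})g(y)=\mathbb C1$. Choose $v\in g(y)$ and $v'\in g(y^{-1})$ with $vv'=1$. Then $v'v$ is a nonzero scalar idempotent, so $v'v=1$. For $w\in g(y)$ we have $wv'\in\mathbb C1$, and hence $w\in\mathbb Cv$. So $\dim g(y)=1$.

Now let $x$ be arbitrary. For each invertible $y$, choose $\varepsilon\neq0$ such that $y+\varepsilon x$ is invertible. Then
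$$g(x)\subseteq g(y)+g(y+\varepsilon x).$$
If $\dim g(x)\ge2$, equality holds. In that case $g(x)$ is two-dimensional and contains $g(y)$ for every invertible $y$. The invertible elements span $M_1$, so $\dim F(M_1)=2$, contrary to the hypothesis.

Since $F$ preserves joins, the quoted theorem now applies. Normalize $f$ by $f(1)=1$, which determines it uniquely.

For invertible $u$, the semilinear maps $x\mapsto f(ux)$ and $x\mapsto f(u)f(x)$ both induce the assignment $x\mapsto g(ux)$. They have the same nonzero value at $1$, so they are equal by uniqueness. Every element is a sum of two invertible elements, so $f$ is multiplicative.

In the same way, $x\mapsto f(x^*)^*$ induces $g$ and fixes $1$, so it equals $f$. Thus $\kappa$ commutes with conjugation and maps $\mathbb R$ into $\mathbb R$. It follows that $\kappa$ is the identity or conjugation. So $f$ is a linear or conjugate-linear unital \*-homomorphism.

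Taking joins of lines gives $F(U)=\overline{f(U)}$. For $U'\in Q(M_2)$, the set $f^{-1}(U')$ is the value of the right adjoint of $F$ at $U'$, so it is ultraweakly closed. Hence, for each normal functional $\omega$ on $M_2$, the linear or conjugate-linear functional $\omega\circ f$ has ultraweakly closed kernel. It is therefore ultraweakly continuous, and $f$ is normal.

The converse follows from the ultraweak continuity of $f$ and of the adjoint, and the separate continuity of multiplication.

For sharpness take $M_1=M_2=\mathbb C^2$; compare [KPRR]. Send $\mathbb C(1,\lambda)$ to $\mathbb C(1,\lambda|\lambda|)$ for $\lambda\ne0$, and fix $0$, the two axes and $\mathbb C^2$. The map $\lambda\mapsto\lambda|\lambda|$ is an automorphism of $\mathbb C^\times$ commuting with conjugation. So we obtain a unital involutive automorphism of $Q(\mathbb C^2)$. A map $f$ inducing it would fix both minimal projections, and so would be the identity or conjugation. Neither sends $\mathbb C(1,2)$ to $\mathbb C(1,4)$. ∎
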